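\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Chebyshev constants for systems of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for any unit vectors $v_1,\dots,v_n$ in $\R^d$, one can find a unit
vector $u$ which satisfies
\[
\sum_{j=1}^n \frac{1}{|\ip{v_j}{u}|^p} \leq
\sum_{j=1}^n \sin^{-p}\frac{(2j-1)\pi}{2n}
\]
simultaneously for all $p\geq 2$. The bound is sharp in every dimension
$d \geq 2$, and for $p>2$, the only extremal systems are equally spaced lines in
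a plane. Two arguments are combined: a Riccati inequality settles the range
$p\leq 4$, and a stability estimate on a great circle covers the larger
exponents.
\end{abstract}

\maketitle

\section{Introduction and results}\label{introd}

The Chebyshev constants of a compact set measure how large the minimum of the
potential of $n$ unit charges can be made. For Riesz potentials on the complex
unit circle $T$, they were studied by Ambrus, Ball and Erd\'elyi \cite{ABE},
whose motivation came from the polarisation problems. In that setting, the
charges are hyperplanes through the origin, and the definition takes the
following form. We always assume that $d \geq 2$.

\begin{defi}
For unit vectors $v_1,\dots,v_n\in\R^d$ and $p>0$, let
\[
S_p(u)=\sum_{j=1}^n\frac{1}{|\ip{v_j}{u}|^p}\,, \qquad
M^p(v_1,\dots,v_n)=\min_{|u|=1}S_p(u).
\]
The Chebyshev constant $M_n^p(\R^d)$ is the supremum of $M^p(v_1,\dots,v_n)$
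over all systems of $n$ unit vectors in $\R^d$.
\end{defi}

If $u=(\cos\theta,\sin\theta)$ and $v_j=(\sin\theta_j,-\cos\theta_j)$, then
$2|\ip{v_j}{u}|=|e^{2i\theta}-e^{2i\theta_j}|$. Thus $2^{-p}M_n^p(\R^2)$ is the
$n$th $L_p$ Chebyshev constant of $T$.

Call a system {\em regular}, if the lines $\R v_j$ lie in a common plane and
divide it into $2n$ equal angles. Put
\[
\vartheta_j=\frac{(2j-1)\pi}{2n}\,, \qquad
C_n(p)=\sum_{j=1}^n\sin^{-p}\vartheta_j.
\]

\begin{prop}\label{regular}
For a regular system and any $p>0$, $M^p(v_1,\dots,v_n)=C_n(p)$.
\end{prop}

\begin{proof}
Projecting $u$ to the plane of the system and normalising it does not increase
$S_p(u)$. On the unit circle of this plane, $S_p$ is convex between consecutive
poles, and symmetric about their midpoint. Hence the minimum is attained at the
midpoints, where the value is $C_n(p)$.
\end{proof}

The main theorem of \cite{ABE} states that $M_n^2(\R^2)=C_n(2)=n^2$, and that
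only the regular systems are extremal. It was conjectured there that
$M_n^p(\R^2)=C_n(p)$ for every $p>0$. Erd\'elyi and Saff \cite{ES} proved this
for $p=4$, and Hardin, Kendall and Saff \cite{HKS} proved it for all $p$, in
fact for general convex kernels; see also Farkas, Nagy and R\'ev\'esz
\cite{FNR}. The proof in \cite{HKS} relies on the cyclic order of the points.

In higher dimensions, both endpoints of the range $2\leq p\leq\infty$ are well
known problems. The case $p=2$ is the strong polarisation conjecture of Ball and
Frenkel,
\begin{equation}\label{strong}
M_n^2(\R^d)=n^2,
\end{equation}
which was recently proved by Mart\'inez and Ortega-Moreno \cite{MO1}. They also
showed that the extremal systems are exactly the finite reflection systems
\cite{MO2}. Weighted and matrix versions of \eqref{strong} are due to Galicer,
Ortega-Moreno and Pinasco \cite{GOP} and to Ambrus \cite{A1}, and an elementary
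proof is given in \cite{A2}. The case $p=\infty$ is L.~Fejes T\'oth's zone
conjecture for equal zones: there is a unit vector $u$ with
\begin{equation}\label{zone}
|\ip{v_j}{u}|\geq\sin\frac{\pi}{2n}\,,\qquad j=1,\dots,n.
\end{equation}
This was established by Jiang and Polyanskii \cite{JP}, and different proofs
were found by Ortega-Moreno \cite{O} and Zhao \cite{Z}.

For small exponents, the best dimension-free bound follows at once from
\eqref{strong}.

\begin{prop}\label{smallp}
If $0<p\leq 2$, then $M_n^p(\R^d)\leq n^{1+p/2}$, with equality for $d\geq n$.
\end{prop}

\begin{proof}
If $S_2(u)\leq n^2$, then $S_p(u)\leq n^{1+p/2}$ by the concavity of $x^{p/2}$.
For an orthonormal system, $\sum\ip{v_j}{u}^2\leq1$, and the convexity of
$x^{-p/2}$ gives $S_p(u)\geq n^{1+p/2}$ for every unit vector $u$.
\end{proof}

For $2<p<\infty$, the results \eqref{strong} and \eqref{zone} yield the upper
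bounds $n^p$ and $n\sin^{-p}(\pi/2n)$, whereas
\[
C_n(p)\sim \frac{2(2^p-1)\zeta(p)}{\pi^p}\,n^p \qquad (n\to\infty).
\]
Neither bound is asymptotically sharp; for instance, $C_n(4)=(n^4+2n^2)/3$.
Moreover, the two results produce different points: \eqref{strong} is proved by
averaging over all the local maxima of $\prod|\ip{v_j}{u}|$, while the proofs of
\eqref{zone} use a longest signed sum, or the global maximum of this product.

Our aim is to determine the constants in the whole range $p\geq2$, in all
dimensions. It turns out that one point serves for all the exponents.

\begin{theorem}
Let $v_1,\dots,v_n$ be unit vectors in $\R^d$, and let $u$ be any point where
$S_2$ attains its minimum on the unit sphere. Then for every $p\geq2$,
\begin{equation}\label{main}
\sum_{j=1}^n \frac{1}{|\ip{v_j}{u}|^p} \leq
\sum_{j=1}^n \sin^{-p}\frac{(2j-1)\pi}{2n}\,.
\end{equation}
For any given $p>2$, equality holds if and only if the system is regular. In
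particular, $M_n^p(\R^d)=C_n(p)$ for all $n\geq1$, $d\geq2$ and $p\geq2$.
\end{theorem}

Letting $p\to\infty$, we see that the same point $u$ satisfies \eqref{zone}.
Together with Proposition~\ref{smallp}, the Theorem gives the exact value of
$\sup_d M_n^p(\R^d)$ for every $p>0$. Orthonormal systems are extremal up to
$p=2$, and regular systems from $p=2$ on.

The proof is self-contained, and it has two parts. For $2\leq p\leq4$, we apply
the averaging method of Mart\'inez and Ortega-Moreno, but with respect to a
one-parameter family of inner products stretched in the direction of $u$. A
fourth moment identity then leads to a Riccati inequality in the parameter. For
$p>4$, we restrict $S_2$ to the great circle joining $u$ to the nearest
hyperplane, and study the rational function that arises. Rational functions were
used for the planar problem in \cite{ABE}, and the idea of following a curve
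from an extremal point towards the nearest hyperplane is taken from \cite{O} and
\cite{Z}.

Two related questions are not settled here. We do not determine $M_n^p(\R^d)$
for $p<2$ and $2<d<n$. Also, we do not know whether the powers in \eqref{main}
may be replaced by an arbitrary increasing convex function of
$\ip{v_j}{u}^{-2}$.

\section{Algebraic tools}\label{tools}

We begin with the regular case. In the formula
$\cos nz=2^{n-1}\prod_j\sin(\vartheta_j-z)$, substitute $z=iy$, and use that
$|\sin(\vartheta-iy)|^2=\sin^2\vartheta+\sinh^2y$. Logarithmic differentiation
gives
\begin{equation}\label{tanh}
\sum_{j=1}^n\frac{1}{\sin^2\vartheta_j+\sinh^2y}
=\frac{n\tanh ny}{\sinh y\cosh y}\,, \qquad y>0.
\end{equation}
Expanding both sides at $y=0$, we recover the values
\begin{equation}\label{c24}
C_n(2)=n^2,\qquad C_n(4)=\frac{n^4+2n^2}{3}\,.
\end{equation}

For $z\in\R^n$ and $I\subset\{1,\dots,n\}$, write $z_I=\prod_{j\in I}z_j$, with
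$z_\emptyset=1$. The next lemma is known: it is the case of the Euler--Jacobi
vanishing theorem used in \cite{MO1} and \cite{GOP}. The short proof below is
the determinant argument of Ouimet and Greaves \cite{OG}; see also \cite{MO2}
and \cite{A2}.

\begin{lemma}\label{measure}
Let $w_1,\dots,w_n$ be linearly independent unit vectors, and let
$\alpha_1,\dots,\alpha_n>0$. There exists a random vector $X=\sum z_jw_j$,
taking finitely many values, such that
\begin{equation}\label{inverse}
z_j\ip{w_j}{X}=\alpha_j \quad\textrm{for every $j$},
\end{equation}
and $\E z_I=0$ for every non-empty $I$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gram matrix of $(w_j)_1^n$. The function
$\frac12\ip{\Gamma z}{z}-\sum\alpha_j\log|z_j|$ attains a minimum in each open
orthant of $\R^n$. Choosing one minimum point in each, we obtain a set
$\mathcal Z$ of $2^n$ solutions of the equations $z_j(\Gamma z)_j=\alpha_j$,
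that is, of \eqref{inverse}. If $z,z'\in\mathcal Z$ are distinct, then
\[
z_jz_j'\,(\Gamma(z-z'))_j=-\alpha_j(z_j-z_j').
\]
Hence $\mathrm{Id}+D\Gamma$ is singular, where $D$ is the diagonal matrix with
entries $z_jz_j'/\alpha_j$. Expanding its determinant by principal minors,
\[
\sum_I c_I\,z_I\,z_I'=0, \qquad\textrm{where } c_I=\det\Gamma_I/\alpha_I>0,\quad
c_\emptyset=1.
\]
Let $\mu(z)=(\sum_Ic_Iz_I^2)^{-1}$. The $2^n\times2^n$ matrix with entries
$\sqrt{\mu(z)c_I}\,z_I$ has orthonormal rows, and therefore orthonormal columns.
Taking inner products with the column $I=\emptyset$ shows that $\mu$ is a
probability measure on $\mathcal Z$, under which $\E z_I=0$ for
$I\neq\emptyset$.
\end{proof}

The inequality in \eqref{strong} comes from the second moments of $z$. We shall
need moments of order four. For $k\neq j$, let $w_{jk}$ be a unit vector
orthogonal to $w_j$ in the plane spanned by $w_j$ and $w_k$.

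\begin{lemma}\label{fourth}
In the setting of Lemma~\ref{measure}, for every symmetric operator $A$ and
every $j$,
\[
\E\,\frac{\ip{AX}{X}}{\ip{w_j}{X}^2}
=\ip{Aw_j}{w_j}+\sum_{k\neq j}\frac{\alpha_k}{\alpha_j}\ip{Aw_{jk}}{w_{jk}}.
\]
\end{lemma}

\begin{proof}
Let $I\neq\emptyset$. The vector $\E(z_IX)=\sum_l\E(z_Iz_l)w_l$ lies in the span
of $(w_i)_{i\in I}$, and by \eqref{inverse}, its inner product with $w_i$ is
$\alpha_i\E z_{I\setminus\{i\}}$ for $i\in I$. Thus $\E(z_jX)=\alpha_jw_j$, and
$\E(z_IX)=0$ if $|I|\geq2$. Comparing coefficients,
\[
\E z_j^2=\alpha_j,\qquad \E(z_j^2z_kz_l)=0\quad\textrm{for distinct $j,k,l$}.
\]
It follows that for $k\neq j$, the vector $\E(z_j^2z_kX)$ lies in the span of
$w_j$ and $w_k$. Its inner products with these two vectors are
$\alpha_j\E(z_jz_k)=0$ and $\alpha_k\E z_j^2=\alpha_j\alpha_k$. Therefore
\[
\ip{w_k}{w_{jk}}\,\E(z_j^2z_kX)=\alpha_j\alpha_k\,w_{jk}.
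\]
Now split $X$ into its components parallel and orthogonal to $w_j$:
\[
X=\frac{\alpha_j}{z_j}\,w_j+\sum_{k\neq j}z_k\ip{w_k}{w_{jk}}\,w_{jk}.
\]
Substituting this for the first $X$ in $\ip{AX}{X}$, we obtain
\[
\E\big(z_j^2\ip{AX}{X}\big)=\alpha_j^2\ip{Aw_j}{w_j}
+\sum_{k\neq j}\alpha_j\alpha_k\ip{Aw_{jk}}{w_{jk}}.
\]
It remains to divide by $\alpha_j^2$ and to use \eqref{inverse}.
\end{proof}

\section{First range - A Riccati inequality}\label{first}

Let $N=\sqrt{M^2(v_1,\dots,v_n)}$.

\begin{prop}\label{riccati}
For any unit vector $u$, the function
\[
W(y)=\sum_{j=1}^n\frac{\sinh y\cosh y}{\ip{v_j}{u}^2+\sinh^2y}
\]
satisfies $W'(y)+W(y)^2\geq N^2$ for every $y>0$.
\end{prop}

\begin{proof}
Fix $y$, and let $\sigma=\sinh^2y$ and $q_j=(\ip{v_j}{u}^2+\sigma)^{-1}$. Then
\begin{equation}\label{ww}
W'+W^2=(1+2\sigma)\sum_j q_j
+\sigma(1+\sigma)\Big(\big(\sum_j q_j\big)^2-2\sum_j q_j^2\Big).
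\end{equation}

Assume first that $(v_j)_1^n$ is linearly independent. Define
$Ax=\sigma x+\ip{x}{u}u$, and let $B=A^{1/2}$. The vectors
$w_j=\sqrt{q_j}\,Bv_j$ are linearly independent unit vectors, and
\[
\ip{w_j}{u}^2=(1+\sigma)\,q_j\ip{v_j}{u}^2=(1+\sigma)(1-\sigma q_j).
\]
Hence
\[
\ip{Aw_j}{w_j}=1+2\sigma-\sigma(1+\sigma)q_j,
\]
and since $w_{jk}$ is orthogonal to $w_j$,
\[
\ip{Aw_{jk}}{w_{jk}}=\sigma+\ip{w_{jk}}{u}^2
\leq\sigma+1-\ip{w_j}{u}^2=\sigma(1+\sigma)q_j.
\]
Take the random vector $X$ of Lemma~\ref{measure} with the weights
$\alpha_j=q_j$. By the definition of $N$,
\[
N^2\leq S_2\Big(\frac{BX}{|BX|}\Big)
=\sum_j q_j\,\frac{\ip{AX}{X}}{\ip{w_j}{X}^2}\,.
\]
Taking expectations, Lemma~\ref{fourth} yields
\[
N^2\leq\sum_jq_j\big(1+2\sigma-\sigma(1+\sigma)q_j\big)
+\sigma(1+\sigma)\sum_j\sum_{k\neq j}q_jq_k,
\]
and the right hand side equals that of \eqref{ww}.

In the general case, embed $\R^d$ in $\R^{d+n}$, and approximate $(v_j)_1^n$ by
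linearly independent systems of unit vectors. The expression \eqref{ww} depends
continuously on the system. Thus, a limit point of the minimum places of the
approximating potentials is a unit vector $x\in\R^{d+n}$ with
$\sum\ip{v_j}{x}^{-2}\leq W'+W^2$. Projecting $x$ to $\R^d$ and normalising it
does not increase this sum.
\end{proof}

From now on, $u$ is a minimum point of $S_2$ on the unit sphere, and we write
\[
t_j=\frac{1}{n^2\ip{v_j}{u}^2}\,,\qquad
\tau_j=\frac{1}{n^2\sin^2\vartheta_j}\,.
\]
Thus $\sum t_j=N^2/n^2$ and $\sum\tau_j=1$, while \eqref{main} reads
$\sum t_j^{p/2}\leq\sum\tau_j^{p/2}$.

\begin{proof}[Proof of \eqref{main} for $2\leq p\leq4$]
None of the numbers $\ip{v_j}{u}$ vanishes, so $W$ is smooth on $[0,\infty)$.
The function $V(y)=W(y)-N\tanh Ny$ satisfies $V(0)=0$ and, by
Proposition~\ref{riccati},
\[
V'+(W+N\tanh Ny)\,V\geq0.
\]
Multiplying by an integrating factor, we conclude that
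\begin{equation}\label{wlower}
W(y)\geq N\tanh Ny,\qquad y\geq0.
\end{equation}
As $y\to\infty$, this gives $n\geq N$, which is the case $p=2$.

Let $x=n^2\sinh^2y>0$. By \eqref{wlower},
\[
n^2\sum_j\frac{x\,t_j^2}{1+x\,t_j}=N^2-\frac{W(y)}{\sinh y\cosh y}
\leq N^2\Big(1-\frac{\tanh Ny}{N\sinh y\cosh y}\Big).
\]
Both factors on the right are positive and increasing in $N$, so we may replace
$N$ by $n$. Referring to \eqref{tanh}, we arrive at
\begin{equation}\label{resolvent}
\sum_{j=1}^n\frac{t_j^2}{1+x\,t_j}\leq\sum_{j=1}^n\frac{\tau_j^2}{1+x\,\tau_j}
\qquad\textrm{for all $x>0$}.
\end{equation}
Letting $x\to0$ proves the case $p=4$. For $2<p<4$, multiply \eqref{resolvent}
by $x^{1-p/2}$ and integrate, using that
\[
\int_0^\infty\frac{t^2x^{1-p/2}}{1+xt}\,dx
=t^{p/2}\int_0^\infty\frac{x^{1-p/2}}{1+x}\,dx<\infty. \qedhere
\]
\end{proof}

Note that equality in \eqref{main} for some $2<p<4$ forces equality in
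\eqref{resolvent} for all $x$, and hence equality in \eqref{main} for $p=4$.

\section{Second range - Rational functions}\label{second}

The Theorem is trivial for $n=1$, so let $n\geq2$. We set
$\lambda=\sum t_j\leq1$ and $x_+=\max\{x,0\}$, and introduce the functions
\begin{equation}\label{kappa}
c(s)=\frac1n\cot\frac sn\,,\qquad
\kappa(s)=-c'(s)=\frac{1}{n^2\sin^2(s/n)}=\sum_{l\in\Z}\frac1{(s+ln\pi)^2}\,.
\end{equation}
With $\rho_j=(j-\frac12)\pi$, we have $\tau_j=\kappa(\rho_j)$.

After changing signs and renumbering, $0<\ip{v_1}{u}\leq\ip{v_j}{u}$ for every
$j$. Choose a unit vector $u'$ orthogonal to $u$, and $r_1\in(0,n\pi/2]$, such
that $v_1=\sin(r_1/n)\,u-\cos(r_1/n)\,u'$. The projection of $v_j$ to the plane
of $u$ and $u'$ can be written as
\[
m_j^{-1/2}\big(\sin(r_j/n)\,u-\cos(r_j/n)\,u'\big),
\qquad m_j\geq1,\quad 0<r_j<n\pi,
\]
where $m_1=1$. Since $\kappa(r_j)\leq m_j\kappa(r_j)=t_j\leq t_1=\kappa(r_1)$,
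we may number $v_2,\dots,v_n$ so that
\[
r_1\leq r_2\leq\dots\leq r_n\leq n\pi-r_1.
\]
Extend the sequences to all $j\in\Z$ by $r_{j+n}=r_j+n\pi$ and $m_{j+n}=m_j$;
then $r_0\leq-r_1$. The intervals $[r_j,r_{j+1}]$, some of which may be single
points, will be called {\em gaps}.

The following estimate is the main step. It shows that the distance from $u$ to
the nearest hyperplane controls the whole sequence $(t_j)_1^n$.

\begin{prop}\label{stability}
The number $\Delta=r_1-\pi/2$ is non-negative, and
\[
\sum_{j=1}^n(\tau_j-t_j)_+\leq5\Delta.
\]
If $\Delta=0$, then the system is regular.
\end{prop}

The proof requires three lemmas. Let
\[
G(s)=\sum_{j=1}^nm_j\big(c(r_j-s)-c(r_j)\big),\qquad
H(s)=\sum_{j=1}^n\big(c(r_j-s)-c(r_j)\big).
\]
Then $G(0)=H(0)=0$, and
\begin{equation}\label{derivs}
G'(s)=\sum_{j\in\Z}\frac{m_j}{(r_j-s)^2}\geq
\sum_{j\in\Z}\frac{1}{(r_j-s)^2}=H'(s).
\end{equation}
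Moreover, $n^2G'(s)$ is the value of $S_2$ at $\cos(s/n)\,u+\sin(s/n)\,u'$.
Hence, by the choice of $u$,
\begin{equation}\label{minimal}
G'(s)\geq G'(0)=\lambda\qquad\textrm{for all real $s$}.
\end{equation}
Define the function $R$ by the equation
\begin{equation}\label{ode}
G'=\lambda+H\,(G-R).
\end{equation}

\begin{lemma}\label{partial}
We have $R(0)=0$, and
\[
R'(s)=\sum_{j\in\Z}\frac{\eps_j}{(\xi_j-s)^2}
\]
with points $\xi_j\in[r_j,r_{j+1}]$ and coefficients $\eps_j\geq0$, where
$\eps_0=0$. If $r_j=r_{j+1}$, then $\eps_j\geq1$. Otherwise, $\xi_j$ is the zero
of $H$ in $(r_j,r_{j+1})$, and
\begin{equation}\label{residue}
\eps_j=\frac{G'(\xi_j)-\lambda}{H'(\xi_j)}\,.
\end{equation}
\end{lemma}

\begin{proof}
The functions $G$, $G'$, $H$ and $R=G-(G'-\lambda)/H$ are rational in the
variable $e^{2is/n}$. The degree of $H$ is the number of distinct points among
$r_1,\dots,r_n$, that is, the number of gaps of positive length in a period. On
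each such gap, $H$ increases from $-\infty$ to $\infty$, and it has one simple
zero $\xi_j$. Therefore $H$ has no further zeroes on the Riemann sphere, and $R$
can have poles only at the points $\xi_j$ and $r_j$.

The principal part of $R$ at $\xi_j$ is $\eps_j/(\xi_j-s)$, with $\eps_j$ given
by \eqref{residue}. By \eqref{minimal}, $\eps_j\geq0$. At $\xi_0=0$, the zero of
$G'-\lambda$ is at least double, so $\eps_0=0$ and $R(0)=0$.

Suppose that a point $r$ occurs exactly $k$ times in the sequence $(r_j)$, and
let $m\geq k$ be the sum of the corresponding weights $m_j$. The principal part
of $R$ at $r$ is $(m-m/k)/(r-s)$. We account for it by setting $\xi_j=r$ and
$\eps_j=m/k$ for each of the $k-1$ gaps which reduce to the point $r$.

Now $R(s)-\sum_{j=1}^n\eps_j\,c(\xi_j-s)$ is a rational function of $e^{2is/n}$
without poles on the Riemann sphere, hence it is constant. Differentiating, the
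formula follows from \eqref{kappa}.
\end{proof}

We measure the deviation from the regular case by the function
\begin{equation}\label{defL}
\begin{split}
L(s)&=2(1-\lambda)+G'(s)-H'(s)+R'(s)\\
&=2(1-\lambda)+\sum_{j\in\Z}\frac{m_j-1}{(r_j-s)^2}
+\sum_{j\neq0}\frac{\eps_j}{(\xi_j-s)^2}\,,
\end{split}
\end{equation}
which is non-negative and convex on $(r_0,r_1)$. Let $s_0=\pi/4-1/\pi$, and note
that $0<s_0<1/2$.

\begin{lemma}\label{firstpole}
We have $\Delta\geq\frac\pi8\,L(s_0)\geq0$.
\end{lemma}

\begin{proof}
On $(0,r_1)$, $H>0$, and so $G-R\geq0$ by \eqref{minimal} and \eqref{ode}. Thus
$Z=(H+G-R)/2$ satisfies $Z(0)=0$ and $Z\geq H/2$; in particular, $Z\to\infty$ as
$s\to r_1$. Since $H(G-R)\leq Z^2$,
\[
Z'=G'-\tfrac12(G'-H'+R')\leq1+Z^2-\tfrac12L.
\]
For $\varphi=\arctan Z$, this means that
$\varphi'\leq1-\frac12L\cos^2\varphi$. Hence $0\leq\varphi(s)\leq s$, which
implies $r_1\geq\pi/2$. Integrating over $(0,r_1)$,
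\[
\frac\pi2\leq r_1-\frac12\int_0^{r_1}L\cos^2\varphi\,ds
\leq r_1-\frac12\int_0^{\pi/2}L(s)\cos^2s\,ds.
\]
The measure $\cos^2s\,ds$ on $[0,\pi/2]$ has mass $\pi/4$ and barycentre $s_0$,
so the assertion follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{gap}
If $\eps_j<1$, then $r_{j+1}-r_j\geq\pi(1-\eps_j)$, and the distance of $\xi_j$
from both $r_j$ and $r_{j+1}$ is at least $1-\eps_j$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_j$ and $\xi=\xi_j$. By Lemma~\ref{partial}, the gap has
positive length, and $\eps H'(\xi)=G'(\xi)-\lambda\geq H'(\xi)-1$. Thus
$H'(\xi)\leq1/(1-\eps)$, and \eqref{derivs} shows that
$|r_i-\xi|\geq\sqrt{1-\eps}\geq1-\eps$ for every $i$.

Let $s\in(r_j,r_{j+1})$. The function $R_1(s)=R(s)-\eps/(\xi-s)$ is smooth and
non-decreasing on this interval, and $H(s)$ has the sign of $s-\xi$. Therefore
\eqref{ode} gives
\[
G'(s)\leq1+\eps\,\frac{H(s)}{s-\xi}+H(s)\big(G(s)-R_1(\xi)\big).
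\]
In the second term,
\[
\frac{H(s)}{s-\xi}=\sum_{i\in\Z}\frac1{(r_i-s)(r_i-\xi)}
\leq\frac{H'(s)+H'(\xi)}2\leq\frac{G'(s)}2+\frac1{2(1-\eps)}\,.
\]
By \eqref{derivs}, $H(s)$ lies between $0$ and $G(s)-G(\xi)$. Hence the third
term is at most $(G(s)-h)^2$, where $h=(G(\xi)+R_1(\xi))/2$. Altogether,
\[
\Big(1-\frac\eps2\Big)G'\leq\frac{1-\eps/2}{1-\eps}+(G-h)^2,
\qquad\textrm{and so}\qquad
\frac{G'}{1+(G-h)^2}\leq\frac1{1-\eps}\,.
\]
As $G$ increases from $-\infty$ to $\infty$ on the gap, integration yields
$\pi\leq(r_{j+1}-r_j)/(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stability}]
By Lemma~\ref{firstpole}, $-r_0\geq r_1\geq\pi/2$. Let $g_i$ and $\eta_i$ be the
length and the midpoint of $[r_i,r_{i+1}]$. Call this gap {\em short}, if
$g_i<\pi$. The gap containing the origin is not short. First, we show that
\begin{equation}\label{shortsum}
\sum_{j\in\Z}\big(r_j^{-2}-\rho_j^{-2}\big)_+
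\leq\sum_{i\ \mathrm{short}}\frac{1-g_i/\pi}{\eta_i^2}\,.
\end{equation}
For $i\geq1$ and $l\geq0$, let
\[
\delta_{i,l}=(r_{i+1}+l\pi)^{-2}-(r_i+(l+1)\pi)^{-2}.
\]
If $j\geq1$, then $r_1+(j-1)\pi\geq\rho_j$, and by telescoping,
\[
r_j^{-2}-\rho_j^{-2}\leq\sum_{i=1}^{j-1}\delta_{i,j-1-i}.
\]
Here $\delta_{i,l}\leq0$ unless the $i$th gap is short. In that case,
$\delta_{i,l}$ is the integral of the convex function $2s^{-3}$ over an interval
of length $\pi-g_i$, which is concentric with $[\eta_i+l\pi,\eta_i+(l+1)\pi]$.
The mean value over the smaller interval is at most that over the larger one, so
\[
\sum_{l\geq0}\delta_{i,l}\leq\Big(1-\frac{g_i}\pi\Big)
\int_{\eta_i}^\infty\frac{2\,ds}{s^3}=\frac{1-g_i/\pi}{\eta_i^2}\,.
\]
This bounds the terms with $j\geq1$ in \eqref{shortsum} by those with $i\geq1$.
The same argument applied to the reflected sequence $(-r_{1-j})$ bounds the
terms with $j\leq0$ by those with $i\leq-1$, and \eqref{shortsum} follows.

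Next, we claim that for every short gap,
\begin{equation}\label{compare}
\frac{1-g_i/\pi}{\eta_i^2}\leq\frac{49}{25}\,\frac{\eps_i}{(\xi_i-s_0)^2}\,.
\end{equation}
Let $a\geq\pi/2$ and $a+g_i$ be the distances of its endpoints from the origin.
Put $x=1-g_i/\pi$, $\eps=\min\{\eps_i,1\}$ and $b=a+g_i-1/2$. By
Lemma~\ref{gap}, $x\leq\eps$ and $|\xi_i|\leq a+g_i-1+\eps$; both inequalities
are trivial if $\eps=1$. Thus $|\xi_i-s_0|\leq b+\eps$. Since $b>1$, the
function $t/(b+t)^2$ increases on $[0,1]$, and hence
\[
\frac{\eps_i}{(\xi_i-s_0)^2}\geq\frac{\eps}{(b+\eps)^2}\geq\frac{x}{(b+x)^2}\,.
\]
Now \eqref{compare} is a consequence of
\[
b+x=a+\frac12+\Big(1-\frac1\pi\Big)g_i
\leq\frac75\Big(a+\frac{g_i}2\Big)=\frac75\,|\eta_i|.
\]
Similarly, $|r_j-s_0|\leq|r_j|+\frac12\leq\frac75|r_j|$ for every $j$.

Since $t_j=m_j\kappa(r_j)$ and $\tau_j=\kappa(\rho_j)$, the series in
\eqref{kappa} shows that
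\begin{align*}
\sum_{j=1}^n(\tau_j-t_j)_+&=1-\lambda+\sum_{j=1}^n(t_j-\tau_j)_+\\
&\leq1-\lambda+\sum_{j\in\Z}\frac{m_j-1}{r_j^2}
+\sum_{j\in\Z}\big(r_j^{-2}-\rho_j^{-2}\big)_+.
\end{align*}
By the above estimates and \eqref{defL}, this is at most
$\frac{49}{25}L(s_0)$. Lemma~\ref{firstpole} bounds the latter by
$\frac{392}{25\pi}\Delta\leq5\Delta$.

Finally, if $\Delta=0$, then $L(s_0)=0$, so $m_j=1$ and $\eps_j=0$ for all $j$.
Thus every $v_j$ lies in the plane of $u$ and $u'$, and by Lemma~\ref{gap},
every gap has length at least $\pi$. As $n$ consecutive gaps have total length
$n\pi$, the system is regular.
\end{proof}

It remains to combine Proposition~\ref{stability} with the case $p=4$. For
$\gamma\geq0$, define
\[
\phi_\gamma(x)=\int_0^xs\,\omega_\gamma(s)\,ds,\qquad\textrm{where}\quad
\omega_\gamma(s)=\frac{(4s)^\gamma-1}{\gamma}\,,\quad \omega_0(s)=\log4s.
\]
Let $a_j=t_j/\tau_1$ and $b_j=\tau_j/\tau_1$. Then $b_1=b_n=1$, and
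$\Delta\geq0$ means that $a_j\leq a_1\leq1$ for every $j$.

\begin{lemma}\label{sequence}
If $n\geq3$ and $\gamma\geq0$, then
$\sum\phi_\gamma(a_j)\leq\sum\phi_\gamma(b_j)$, and the inequality is strict
unless $\Delta=0$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{squares}
\sum a_j^2\leq\sum b_j^2\leq2+\frac1{16}\,.
\end{equation}
The first inequality is \eqref{main} for $p=4$. For $n=3$, we have $b_2=1/4$,
and for $n=4$, $b_2^2+b_3^2=2(3-2\sqrt2)^2<1/16$. For $n\geq5$, the inequality
$\sin^{-2}x\geq x^{-2}+1/3$ gives $\tau_1\geq4/\pi^2+1/(3n^2)$. Hence, by
\eqref{c24},
\[
\frac{33}{16}\,\tau_1^2\geq\frac{33}{\pi^4}+\frac{11}{2\pi^2n^2}
\geq0.3387+\frac{0.55}{n^2}\geq\frac13+\frac2{3n^2}=\sum\tau_j^2.
\]

Let $Y=\min\{1-a_1^2,1/6\}$, which vanishes only if $\Delta=0$. Our next claim
is that
\begin{equation}\label{deficit}
\sum_{j=1}^n\big(\min\{b_j,\tfrac14\}-a_j\big)_+\leq7Y.
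\end{equation}
Since $\tau_1>4/\pi^2>0.405$, the left hand side is at most
$\frac12+(\tau_1^{-1}-2)<1$. This settles the case $Y=1/6$. Otherwise,
$a_1>0.91$. For $\pi/2\leq s\leq r_1$, we then have
$\kappa(s)\geq t_1>0.368$, and
\[
\sin^2\frac sn\leq\frac1{a_1}\sin^2\frac\pi{2n}<0.275,
\qquad\textrm{so}\qquad \cos\frac sn>0.85.
\]
Thus $-\kappa'(s)=2\kappa(s)^{3/2}\cos(s/n)>3/8$, and
\[
\tau_1Y=(1+a_1)\big(\kappa(\pi/2)-\kappa(r_1)\big)
\geq1.91\cdot\frac38\,\Delta\geq\frac57\,\Delta.
\]
Now \eqref{deficit} follows from Proposition~\ref{stability}.

Drop the index $\gamma$, and write
$\phi(x)=\phi(\min\{x,\frac14\})+\Psi(x^2)$. On $(0,\frac14]$,
\[
0\geq\phi'(x)\geq x\log4x\geq-\frac1{4e}\,.
\]
Therefore \eqref{deficit} implies that
\begin{equation}\label{low}
\sum\phi(\min\{a_j,\tfrac14\})-\sum\phi(\min\{b_j,\tfrac14\})
\leq\frac7{4e}\,Y.
\end{equation}

The function $\Psi$ vanishes on $[0,\frac1{16}]$, and
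$\Psi'(z)=\frac12\omega(\sqrt z)$ for $z\geq\frac1{16}$, so it is convex and
non-decreasing. By $a_j^2\leq1-Y$ and \eqref{squares}, the sum of the $k$
largest numbers $a_j^2$ never exceeds the sum of the first $k$ terms of the
non-increasing sequence
\[
1-Y,\quad 1-Y,\quad \tfrac1{16}+2Y,\quad 0,\ \dots,\ 0.
\]
The weak majorisation inequality (Karamata's inequality for non-decreasing
convex functions) yields that
$\sum\Psi(a_j^2)\leq2\Psi(1-Y)+\Psi(\frac1{16}+2Y)$. On the other hand,
$\sum\Psi(b_j^2)\geq2\Psi(1)$. Since $\omega'(s)\geq1/s$ for $s\geq\frac14$,
\begin{align*}
\sum\Psi(b_j^2)-\sum\Psi(a_j^2)
&\geq\int_0^Y\Big(\omega\big(\sqrt{1-y}\,\big)
-\omega\big(\sqrt{1/16+2y}\,\big)\Big)\,dy\\
&\geq\frac12\int_0^Y\log\frac{1-y}{1/16+2y}\,dy.
\end{align*}
The last integrand is convex and decreasing on $[0,\frac16]$, and its value at
$y=\frac1{12}$ is $\log4$. As $Y/2\leq\frac1{12}$, Jensen's inequality gives
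\begin{equation}\label{high}
\sum\Psi(b_j^2)-\sum\Psi(a_j^2)\geq Y\log2.
\end{equation}
Since $7/(4e)<0.65<\log2$, the lemma follows from \eqref{low} and \eqref{high}.
\end{proof}

\begin{proof}[Conclusion of the proof of the Theorem]
We have to prove \eqref{main} for $p>4$, and to determine the cases of equality.
Once \eqref{main} is known, Proposition~\ref{regular} shows that equality holds
for regular systems. For the converse, by Proposition~\ref{stability} and the
remark closing Section~\ref{first}, it suffices to show that equality for some
$p\geq4$ implies $\Delta=0$.

If $n=2$, then $t_2\leq t_1\leq\tau_1=\tau_2$, and both assertions are clear.
Let $n\geq3$, and for $\gamma=p/2-2\geq-1$, set
\[
F(\gamma)=\sum b_j^{2+\gamma}-\sum a_j^{2+\gamma}.
\]
Then \eqref{main} states that $F(\gamma)\geq0$, and we already know this for
$-1\leq\gamma\leq0$. For $\gamma>0$, the definition of $\phi_\gamma$ gives
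\[
\frac{4^\gamma}{2+\gamma}\,F(\gamma)
=\frac12F(0)+\gamma\Big(\sum\phi_\gamma(b_j)-\sum\phi_\gamma(a_j)\Big).
\]
By Lemma~\ref{sequence}, $F(\gamma)\geq0$, and equality is possible only if
$\Delta=0$.

Finally, suppose that equality holds for $p=4$, that is, $F(0)=0$. Since
$F\geq0$ on both sides of $0$, also $F'(0)=0$. The function $\phi_0(x)$ is a
linear combination of $x^2$ and $x^2\log x$, and therefore
$\sum\phi_0(a_j)=\sum\phi_0(b_j)$. Lemma~\ref{sequence} again yields $\Delta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1}
G. Ambrus, {\em Isotropic decompositions via inverse eigenvectors},
arXiv:2607.26048 (2026).

\bibitem{A2}
G. Ambrus, {\em An elementary solution of the polarization problem},
arXiv:2609.31124 (2026).

\bibitem{ABE}
G. Ambrus, K. M. Ball and T. Erd\'elyi, {\em Chebyshev constants for the unit
circle}, Bull. London Math. Soc. {\bf 45} (2013), 236--248.

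\bibitem{ES}
T. Erd\'elyi and E. B. Saff, {\em Riesz polarization inequalities in higher
dimensions}, J. Approx. Theory {\bf 171} (2013), 128--147.

\bibitem{FNR}
B. Farkas, B. Nagy and Sz. Gy. R\'ev\'esz, {\em A minimax problem for sums of
translates on the torus}, Trans. London Math. Soc. {\bf 5} (2018), 1--46.

\bibitem{GOP}
D. Galicer, O. Ortega-Moreno and D. Pinasco, {\em Strong polarization and
entropy}, arXiv:2606.02567 (2026).

\bibitem{HKS}
D. P. Hardin, A. P. Kendall and E. B. Saff, {\em Polarization optimality of
equally spaced points on the circle for discrete potentials}, Discrete Comput.
Geom. {\bf 50} (2013), 236--243.

\bibitem{JP}
Z. Jiang and A. Polyanskii, {\em Proof of L\'aszl\'o Fejes T\'oth's zone
conjecture}, Geom. Funct. Anal. {\bf 27} (2017), 1367--1377.

\bibitem{MO1}
\'A. D. Mart\'inez and O. Ortega-Moreno, {\em Polarization problems and Coxeter
systems}, arXiv:2605.28744 (2026).

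\bibitem{MO2}
\'A. D. Mart\'inez and O. Ortega-Moreno, {\em Aomoto interpolation and Coxeter
systems}, arXiv:2607.24566 (2026).

\bibitem{O}
O. Ortega-Moreno, {\em An optimal plank theorem}, Proc. Amer. Math. Soc.
{\bf 149} (2021), 1225--1237.

\bibitem{OG}
F. Ouimet and D. Greaves, {\em A proof of the strong Gaussian product inequality
conjecture}, arXiv:2609.20234 (2026).

\bibitem{Z}
Y. Zhao, {\em Exploring a planet, revisited}, Amer. Math. Monthly {\bf 129}
(2022), 678--680.

\end{thebibliography}

\end{document}
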